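\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Da}{\mathcal D_\alpha}
\newcommand{\ca}{\operatorname{cap}_\alpha}
\newcommand{\wh}{\widehat}
\newcommand{\wK}{\widetilde K}

\begin{document}

\title[One-sided energy and boundary interpolation]{One-sided energy of measures and boundary interpolation in weighted Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<\alpha<1$, the $\alpha$-energy of a complex measure $\mu$ on the unit circle splits into the series $\sum|\wh\mu(n)|^2(1+|n|)^{\alpha-1}$ taken over $n<0$ and over $n\ge0$. Kozma and Olevski\u{\i} asked whether every compact set $K$ of dimension greater than $\alpha$ carries a measure for which only one of these series converges. We prove that a compact set $K$ carries no such measure if and only if the ratio of the $\alpha$-capacities of $K\cap I$ and $I$ stays away from $1$ for short arcs $I$. This happens precisely when the weighted Dirichlet space $\mathcal D_\alpha$ and the corresponding Sobolev space have the same traces on $K$. It follows that the answer to the question is negative in every dimension smaller than $1$ and affirmative in dimension $1$.
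\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the unit disc and $\T$ for its boundary. Given a compact set $K\subset\T$, let $M(K)$ be the space of complex Borel measures carried by $K$, let $\dim K$ be its Hausdorff dimension, and set $\wK=\{t\in\R:e^{it}\in K\}$. The Fourier coefficients of a measure $\mu$ on $\T$ are $\wh\mu(n)=\int\zeta^{-n}\,d\mu(\zeta)$.

Fix $0<\alpha<1$ and put $\omega(\xi)=(1+|\xi|)^{\alpha-1}$. The \emph{one-sided energies} of $\mu$ are
\[
S_-(\mu)=\sum_{n<0}|\wh\mu(n)|^2\omega(n),\qquad S_+(\mu)=\sum_{n\ge0}|\wh\mu(n)|^2\omega(n),
\]
and $S=S_-+S_+$. For a real measure the two series converge or diverge together. For a complex measure they need not do so. We call $K$ an \emph{$\alpha$-symmetry set} if
\[
\mu\in M(K),\quad S_-(\mu)<\infty\quad\Longrightarrow\quad S_+(\mu)<\infty .
\]
Replacing $\mu$ by $\overline\mu$ shows that the reverse implication defines the same class of sets.

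Rajchman \cite{Ra} proved that Fourier coefficients of a measure which tend to $0$ on one side do so on both. Khrushchev and Peller obtained the analogous statement for the logarithmic energy, which corresponds to $\alpha=0$ (see \cite{PK,Ko}). Kozma and Olevski\u{\i} \cite{KO} pointed out that this statement fails for $\alpha>0$, and studied how such asymmetry depends on the support. They showed that a nonzero distribution with $S_-<\infty$ has a support of dimension at least $\alpha$. They also constructed measures on sets of prescribed dimension whose coefficients are in $\ell^p$ on one side only. Then they posed the following two questions.
\begin{itemize}
\item[(Q1)] Let $\dim K=d$ and $0<\alpha<d$. Must there be a $\mu\in M(K)$ with $S_-(\mu)<\infty$ and $S_+(\mu)=\infty$?
\item[(Q2)] Must there be such a $\mu$ whenever $K$ carries a nonzero measure with $S<\infty$?
\end{itemize}
Differences between one-sided and two-sided conditions have recently been found for sets of uniqueness as well, by Limani and Persson \cite{LP} in $\ell^q$ and by Bergqvist, Limani and Malman \cite{BLM} in weighted $\ell^2$ spaces.

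Our purpose is to describe all $\alpha$-symmetry sets, and so to answer (Q1) and (Q2). The description is given in terms of Riesz capacity. The energy of a measure $\nu$ on $\R$ and the capacity of a compact set $E\subset\R$ are
\[
\I(\nu)=\iint\frac{d\nu(x)\,d\nu(t)}{|x-t|^\alpha},\qquad \ca(E)=\frac1{\inf\I(\nu)},
\]
the infimum being taken over the probability measures on $E$. The capacity of an interval $I$ is a constant multiple of $|I|^\alpha$. A property holds \emph{quasi-everywhere} (q.e.) if it holds outside a Borel set all of whose compact subsets have capacity zero. We transfer this notion to $\T$ by means of $t\mapsto e^{it}$. For a complex measure $\lambda$ on $\R$ we set $\wh\lambda(\xi)=\int e^{-i\xi t}\,d\lambda(t)$ and
\[
\E_\pm(\lambda)=\int_{\pm\xi>0}|\wh\lambda(\xi)|^2|\xi|^{\alpha-1}\,d\xi,\qquad \E=\E_-+\E_+ .
\]
The following facts can be found in \cite{La}.

\begin{other}\label{A}
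\begin{itemize}
\item[(i)] If $\nu$ is a real measure with compact support and $\I(|\nu|)<\infty$, then $\I(\nu)=c_\alpha\E(\nu)$, where $c_\alpha>0$. Whatever holds q.e.\ holds $|\nu|$-a.e.
\item[(ii)] If $E$ is compact and $\ca(E)>0$, there is a unique probability measure of least energy on $E$. Its multiple $\sigma$ of total mass $\ca(E)$, the \emph{capacitary measure} of $E$, satisfies $\int|x-t|^{-\alpha}\,d\sigma(t)\le1$ for all $x\in\R$, with equality q.e.\ on $E$.
\item[(iii)] For $E=[0,1]$, $\sigma$ is a multiple of $(x(1-x))^{(\alpha-1)/2}\,dx$.
\end{itemize}
\end{other}

Symmetry turns out to be equivalent to a problem of boundary interpolation. Let $X(\T)$ be the Sobolev space of the functions $u(\zeta)=\sum_{n\in\mathbb Z}a_n\zeta^n$ with
\[
\|u\|^2=\sum_{n\in\mathbb Z}(1+|n|)^{1-\alpha}|a_n|^2<\infty .
\]
The \emph{weighted Dirichlet space} $\Da$ is formed by those $u$ with $a_n=0$ for $n<0$, viewed as analytic functions in $\D$. On $\Da$, $\|f\|^2$ is comparable to $|f(0)|^2+\int_\D|f'(z)|^2(1-|z|)^\alpha\,dA(z)$. We also use the Hilbert space $X(\R)$, the completion of $C_c^\infty(\R)$ in the norm given by
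\[
\|v\|^2=\int|\wh v(\xi)|^2|\xi|^{1-\alpha}\,d\xi=c\iint\frac{|v(x)-v(t)|^2}{|x-t|^{2-\alpha}}\,dx\,dt .
\]
For the next statement see \cite{AH,La}.

\begin{other}\label{B}
\begin{itemize}
\item[(i)] Quasi-every point is a Lebesgue point of a given $v\in X(\R)$, and we identify $v$ with its Lebesgue values. A convergent sequence in $X(\R)$ has a subsequence which converges q.e.\ to the same limit. If $v\in X(\R)$ then $|v|\in X(\R)$.
\item[(ii)] Let $\lambda$ have compact support and $\I(|\lambda|)<\infty$. Then $X(\R)\subset L^1(|\lambda|)$ and $2\pi\int v\,d\lambda=\int\wh v(\xi)\wh\lambda(-\xi)\,d\xi$. The potential $\int|x-t|^{-\alpha}d\lambda(t)$ agrees q.e.\ with the element of $X(\R)$ whose Fourier transform is $2\pi c_\alpha|\xi|^{\alpha-1}\wh\lambda(\xi)$.
\item[(iii)] If $F$ is compact and has capacity zero, there are nonnegative smooth functions of arbitrarily small norm which are at least $1$ on $F$.
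\end{itemize}
\end{other}

A smooth partition of unity carries (i) and (iii) over to $X(\T)$, and the formula in (ii) becomes $\int u\,d\lambda=\sum a_n\wh\lambda(-n)$. In particular, the values of $f\in\Da$ on $\T$ are q.e.\ its radial limits.

Interpolation by functions in Dirichlet spaces on sets of capacity zero has been studied in \cite{PK,CV,CH}. For analytic H\"older classes, Dyn'kin \cite{Dy} proved that a closed subset of $\T$ admits free interpolation if and only if it is porous. We need a capacitary version of porosity. A closed set $E\subset\R$ will be called \emph{$\alpha$-porous} if for each $\eta>0$ there is an integer $N$ with the following property: whenever an interval $I$ with $|I|\le1$ is cut into $N$ closed intervals of equal length, one of them, $J$, satisfies
\begin{equation}\label{por}
\ca(E\cap J)\le\eta\,\ca(J).
\end{equation}
Ordinary porosity asks that $E\cap J=\emptyset$. By passing to a multiple of $N$, the bound $1$ for $|I|$ can be changed to any positive number, even one that depends on $\eta$. For compact $E$ it can be omitted, because one of the two extreme pieces of a long interval misses $E$ when $N\ge3$.

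Finally, a word on constants. The letters $c$ and $C$ stand for positive numbers which may change from line to line and may always depend on $\alpha$. We abbreviate $A\le CB$ to $A\lesssim B$, and $A\lesssim B\lesssim A$ to $A\asymp B$.

\section{Symmetry sets in the unit circle}

The $\alpha$-symmetry sets can be described as follows.

\begin{theorem}\label{main}
Let $0<\alpha<1$ and let $K\subset\T$ be compact. The following statements are equivalent.
\begin{itemize}
\item[(i)] $K$ is an $\alpha$-symmetry set.
\item[(ii)] There is a constant $C$ such that $S_+(\mu)\le C\,S_-(\mu)$ for all $\mu\in M(K)$.
\item[(iii)] For each $u\in X(\T)$ there is an $f\in\Da$ with $f=u$ q.e.\ on $K$.
\item[(iv)] With $I$ running over the closed intervals of $\R$,
\[
\limsup_{|I|\to0}\frac{\ca(\wK\cap I)}{\ca(I)}<1 .
\]
\item[(v)] $\wK$ is $\alpha$-porous.
\end{itemize}
\end{theorem}

This allows us to see how symmetry depends on $\alpha$ and on the dimension.

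\begin{theorem}\label{dim}
\begin{itemize}
\item[(i)] A porous compact set is an $\alpha$-symmetry set for every $\alpha\in(0,1)$.
\item[(ii)] An $\alpha$-symmetry set is a $\beta$-symmetry set for $\alpha<\beta<1$, and its dimension is smaller than $1$.
\item[(iii)] Let $0<d<1$ and $0\le\beta\le d$. There is a compact set of dimension $d$ which is an $\alpha$-symmetry set exactly for those $\alpha\in(0,1)$ with $\alpha\ge\beta$.
\end{itemize}
\end{theorem}

The symmetric Cantor set of constant ratio and dimension $d\in(0,1)$ is porous, and it carries a probability measure of finite $\alpha$-energy for each $\alpha<d$. Hence (Q1) and (Q2) have negative answers for all $0<\alpha<d<1$. By part (ii), the answer to (Q1) is affirmative for $d=1$.

The main step in the proof of Theorem~\ref{main} is an estimate on the line, which will be proved in Section~\ref{line}.

\begin{theorem}\label{key}
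Let $E\subset\R$ be a compact $\alpha$-porous set of positive capacity, with capacitary measure $\sigma$. There is a constant $C=C(E,\alpha)$ such that
\[
\E(\lambda)\le C\big(\E_-(\lambda)+|\wh\lambda(0)|^2\big)
\]
for every measure $\lambda=\varphi\sigma$, where $\varphi$ is a bounded Borel function.
\end{theorem}

We also need three lemmas. The first one compares the circle with the line. A measure on $(-\pi,\pi)$ is identified with its image on $\T$.

\begin{lemma}\label{four}
Let $E\subset(-\pi,\pi)$ be compact and $\psi\in C_c^\infty(\R)$. For all complex measures $\lambda$ on $E$ we have
\begin{equation}\label{sample}
|\wh\lambda(\xi)|^2\lesssim\sum_{n\in\mathbb Z}\frac{|\wh\lambda(n)|^2}{(1+|\xi-n|)^{6}},\qquad\xi\in\R,
\end{equation}
as well as $S(\lambda)\asymp\E(\lambda)\asymp\int|\wh\lambda|^2\omega$ and $\E(\psi\lambda)\lesssim\E(\lambda)$. The constants do not depend on $\lambda$.
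\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(-\pi,\pi)$ equal to $1$ near $E$. Expanding $\chi(t)e^{-i\xi t}$ in a Fourier series gives $2\pi\wh\lambda(\xi)=\sum_n\wh\lambda(n)\wh\chi(\xi-n)$, and \eqref{sample} follows from the Cauchy--Schwarz inequality. In the same way, $2\pi\wh{\psi\lambda}=\wh\lambda*\wh\psi$ gives
\[
|\wh{\psi\lambda}(\xi)|^2\lesssim\int\frac{|\wh\lambda(s)|^2}{(1+|\xi-s|)^6}\,ds .
\]
Since $\omega(\xi)\le(1+|\xi-s|)\,\omega(s)$ and $|\xi|^{\alpha-1}$ is integrable near $0$,
\begin{equation}\label{conv}
\int\frac{|\xi|^{\alpha-1}\,d\xi}{(1+|\xi-s|)^6}+\sum_n\frac{\omega(n)}{(1+|n-s|)^6}\lesssim\omega(s).
\end{equation}
Therefore $\E(\lambda)\lesssim S(\lambda)$ and $\E(\psi\lambda)+S(\psi\lambda)\lesssim\int|\wh\lambda|^2\omega\le\E(\lambda)$. The choice $\psi=\chi$ completes the proof.
\end{proof}

\begin{lemma}\label{hom}
Given $\eta>0$ and $0<q<1$, there is an $N$ with the following property. Let $E$ be closed, and let a closed interval $I$ be cut into $k\ge N$ closed intervals $J_1,\dots,J_k$ of equal length. If $\ca(E\cap J_i)\ge\eta\,\ca(J_i)$ for all $i$, then $\ca(E\cap I)>q\,\ca(I)$.
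\end{lemma}

\begin{proof}
We may take $I=[0,1]$. Truncating and normalizing the density in Theorem~\ref{A}(iii), we find a bounded probability density $g$ on $I$ with $\I(g\,dx)<1/(q\,\ca(I))$. Choose probability measures $\nu_i$ on $E\cap J_i$ with $\I(\nu_i)\le Ck^\alpha/\eta$, and put
\[
\nu=\sum_i\Big(\int_{J_i}g\Big)\nu_i .
\]
By Theorem~\ref{A}(i), the mutual energy of $\nu_i$ and $\nu_j$ is also at most $Ck^\alpha/\eta$. Let $M$ be a positive integer. If $|i-j|>M$, the ratio of any two values of $|x-t|$ on $J_i\times J_j$ is at most $1+2/M$. Separating these pairs from the others, we obtain
\[
\I(\nu)\le\Big(1+\frac2M\Big)^\alpha\I(g\,dx)+\frac C\eta(2M+1)\|g\|_\infty^2\,k^{\alpha-1}.
\]
The right hand side is less than $1/(q\,\ca(I))$ if first $M$ and then $N$ are taken large.
\end{proof}

\begin{lemma}\label{dens}
Let $E\subset\R$ be a compact set of positive capacity, with capacitary measure $\sigma$. If $v\in X(\R)$ vanishes $\sigma$-a.e., then it vanishes q.e.\ on $E$.
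\end{lemma}

\begin{proof}
The functions in $X(\R)$ which vanish q.e.\ on $E$ form a closed subspace $Z$. Let $h$ be the unique element of least norm in $|v|+Z$. Since $|h|\in|v|+Z$ and $\|\,|h|\,\|\le\|h\|$, we have $h\ge0$. Moreover $h\perp Z$. In particular the distribution $T$ defined by $\wh T=|\xi|^{1-\alpha}\wh h$ is supported in $E$, so $\wh T$ is smooth.

Let $p$ be the potential of $\sigma$, and let $\chi\in C_c^\infty(\R)$ be real and equal to $1$ near $E$. Then $\chi-p\in Z$. Using Theorem~\ref{B}(ii), and writing $\langle\cdot,\cdot\rangle$ for the inner product of $X(\R)$, we get
\[
2\pi\wh T(0)=\langle h,\chi\rangle=\langle h,p\rangle=c\int h\,d\sigma=c\int|v|\,d\sigma=0 .
\]
Thus $\wh h(\xi)=O(|\xi|^\alpha)$ near $0$. Take an even Schwartz function $g\ge0$ with $g(0)=1$ and $\wh g$ compactly supported. Then
\[
2\pi\int h(x)g(sx)\,dx=\int\wh h(s\xi)\,\wh g(\xi)\,d\xi\longrightarrow0\qquad(s\to0^+).
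\]
Fatou's lemma gives $h=0$, that is, $|v|\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It is obvious that (ii) implies (i).

\medskip
(i) $\Rightarrow$ (iv). The measures $\mu\in M(K)$ with $S_-(\mu)<\infty$ form a Banach space under the norm $|\mu|(K)+S_-(\mu)^{1/2}$. By (i) and the closed graph theorem, there is a constant $A$ such that
\begin{equation}\label{cg}
S_+(\mu)\le A\big(S_-(\mu)+|\mu|(K)^2\big),\qquad\mu\in M(K).
\end{equation}
Suppose that (iv) fails. Then there are intervals $I_k=[a_k,a_k+\ell_k]$ with $1\ge\ell_k\to0$ such that the sets $E_k=\ell_k^{-1}\big((\wK\cap I_k)-a_k\big)\subset[0,1]$ satisfy $\ca(E_k)\to\ca([0,1])$. Let $\nu_k$ and $\nu=w\,dx$ be the probability measures of least energy on $E_k$ and on $[0,1]$. By the parallelogram law,
\[
\I(\nu_k-\nu)=2\I(\nu_k)+2\I(\nu)-4\I\Big(\frac{\nu_k+\nu}2\Big)\le2\I(\nu_k)-2\I(\nu)\longrightarrow0 .
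\]
Fix a nonzero $\psi\in C_c^\infty(0,1)$ and $m\ge1$. The function $w$ is smooth and positive in $(0,1)$, so $\phi=e^{imx}\psi/w$ belongs to $C_c^\infty(0,1)$. Put $\tau_k=\phi\nu_k$ and $\tau=\phi\nu=e^{imx}\psi\,dx$. Lemma~\ref{four} shows that $\E(\tau_k-\tau)\to0$.

Let $\mu_k$ and $\rho_k$ be the images of $\tau_k$ and $\tau$ under $x\mapsto e^{i(a_k+\ell_kx)}$. Then $\mu_k\in M(K)$ and $|\mu_k|(K)\le\|\phi\|_\infty$. Lemma~\ref{four} for the set $[0,1]$ and a change of scale give
\[
\ell_k^\alpha S(\mu_k-\rho_k)\lesssim\E(\tau_k-\tau)\longrightarrow0 .
\]
On the other hand, $|\wh\rho_k(n)|=|\wh\tau(\ell_kn)|$ and $\wh\tau$ is a Schwartz function, so the Riemann sums $\ell_k^\alpha S_\pm(\rho_k)$ tend to $\E_\pm(\tau)$. Applying \eqref{cg} to $\mu_k$, multiplying by $\ell_k^\alpha$ and passing to the limit, we obtain $\E_+(\tau)\le A\,\E_-(\tau)$.

However, $\wh\tau(\xi)=\wh\psi(\xi-m)$. Hence $\E_+(\tau)\ge cm^{\alpha-1}$ and $\E_-(\tau)=O(m^{-2})$ as $m\to\infty$, which is a contradiction.

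\medskip
(iv) $\Rightarrow$ (v). There are $q<1$ and $\ell>0$ such that $\ca(\wK\cap I)\le q\,\ca(I)$ if $|I|\le\ell$. For these intervals Lemma~\ref{hom} provides a piece satisfying \eqref{por}.

\medskip
(v) $\Rightarrow$ (iii). Clearly $K\ne\T$. After a rotation, $E=\wK\cap[-\pi,\pi]$ is a compact $\alpha$-porous subset of $(-\pi,\pi)$. We may assume that $\ca(E)>0$, for otherwise (iii) is trivial. Let $\sigma$ be the capacitary measure of $E$, and let $Y$ be the space of the measures $\varphi\sigma$ with $\varphi$ bounded. They all have finite energy. We claim that
\begin{equation}\label{Y}
S(\lambda)\lesssim S_-(\lambda),\qquad\lambda\in Y .
\end{equation}

For $m\ge1$ set $\lambda_m=e^{imx}\lambda\in Y$. Since $|\xi+m|\le m(1+|\xi|)$, Lemma~\ref{four} gives
\[
\E(\lambda_m)=\int|\wh\lambda(\xi)|^2|\xi+m|^{\alpha-1}\,d\xi\ge c\,m^{\alpha-1}S(\lambda).
\]
For $\xi\le0$ we estimate $|\wh\lambda_m(\xi)|^2=|\wh\lambda(\xi-m)|^2$ by \eqref{sample}. For the terms with $n\ge0$ we use
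\[
(1+|\xi|+m+n)^{-6}\le m^{-2}(1+|\xi|)^{-2}\omega(n).
\]
For those with $n<0$ we use \eqref{conv} and $\omega(m+n)\le2m\,\omega(n)$. The outcome is
\[
\E_-(\lambda_m)+|\wh\lambda_m(0)|^2\lesssim m\,S_-(\lambda)+m^{-2}S_+(\lambda).
\]
Now Theorem~\ref{key} yields $m^{\alpha-1}S(\lambda)\le C\big(mS_-(\lambda)+m^{-2}S(\lambda)\big)$, with $C$ independent of $m$ and $\lambda$. A sufficiently large $m$ gives \eqref{Y}.

Let $u\in X(\T)$. By \eqref{Y}, $|\int u\,d\lambda|\lesssim\|u\|\,S_-(\lambda)^{1/2}$ for $\lambda\in Y$. The Riesz representation theorem then provides $f(z)=\sum_{n\ge1}b_nz^n\in\Da$ such that
\[
\int u\,d\lambda=\sum_{n\ge1}b_n\wh\lambda(-n)=\int f\,d\lambda,\qquad\lambda\in Y .
\]
This means that $f=u$ $\sigma$-a.e. We obtain (iii) by applying Lemma~\ref{dens} to $\chi(t)(f-u)(e^{it})$, with $\chi$ as in the proof of Lemma~\ref{four}.

\medskip
(iii) $\Rightarrow$ (ii). Let $\mu\in M(K)$ with $S_-(\mu)<\infty$. Then
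\[
L(f)=\sum_{n\ge0}b_n\wh\mu(-n),\qquad f(z)=\sum_{n\ge0}b_nz^n,
\]
is a bounded functional on $\Da$, and $|L(f)|\le\|f\|\,S_-(\mu)^{1/2}$ if $f(0)=0$. Considering $f(rz)$ and letting $r\to1$, we see that
\begin{equation}\label{L}
L(f)=\int\lim_{r\to1}f(r\zeta)\,d\mu(\zeta)
\end{equation}
for every bounded $f\in\Da$ which has radial limits $|\mu|$-a.e. For $0\le v\in X(\T)$, let $H_v$ be the analytic function whose real part is the Poisson integral of $v$ and which is real at $0$. Notice that $H_v\in\Da$.

We first check, by the usual argument with peak functions (compare \cite{PK}), that $\mu(F)=0$ for every compact $F$ of capacity zero. Theorem~\ref{B}(iii) and multiplication by cutoff functions give smooth $v_j\ge0$ with $v_j\ge1$ on $F$ and $\|v_j\|\le2^{-j}$, supported within distance $2^{-j}$ of $F$. The sum $v=\sum v_j$ is smooth off $F$. Hence $H=H_v$ has finite radial limits at all points of $\T\setminus F$, while $\operatorname{Re}H\to\infty$ radially on $F$.

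For $t>0$ the function $g_t=H/(H+t)$ is bounded by $1$. It satisfies $|g_t|\le|H|/t$ and $|g_t'|\le|H'|/t$, so $g_t\to0$ in $\Da$ as $t\to\infty$. Its radial limits tend pointwise to the indicator function of $F$. Thus \eqref{L} gives $\mu(F)=0$. By the regularity of $\mu$, whatever holds q.e.\ holds $|\mu|$-a.e.

The functions in $X(\T)$ which vanish q.e.\ on $K$ form a closed subspace. By the open mapping theorem, the function in (iii) can therefore be chosen with $\|f\|\lesssim\|u\|$. Interpolating $\overline\zeta u(\zeta)$ and multiplying by $z$, we can also arrange that $f(0)=0$. Take such an $f$ for a trigonometric polynomial $u$, and now put
\[
H=H_{|f|},\qquad f_t=\frac{tf}{H+t}\quad(t>0).
\]
As $|f|\le\operatorname{Re}H$ in $\D$, we have $|f_t|\le t$ and $|f_t'|\le|f'|+|H'|$. By dominated convergence, $f_t\to f$ in $\Da$ as $t\to\infty$. The radial limits of $f_t$ are equal $|\mu|$-a.e.\ to $tu/(H+t)$, which tends boundedly to $u$. Using \eqref{L} for $f_t$, we find that
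\[
\Big|\int u\,d\mu\Big|=|L(f)|\lesssim\|u\|\,S_-(\mu)^{1/2}.
\]
Taking the supremum over $u$ with $\|u\|\le1$ gives $S(\mu)\lesssim S_-(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
Part (i) is immediate from condition (v) of Theorem~\ref{main}. So is the first assertion in (ii), because $\operatorname{cap}_\beta(F)\le\ca(F)$ for compact $F\subset[0,1]$ and \eqref{por} is invariant under dilations.

To bound the dimension, let $\Lambda_s(F)$ be the infimum of $\sum|I_j|^s$ over the coverings of $F$ by closed intervals, and fix $\gamma\in(\alpha,1)$. By Frostman's lemma (see \cite{Ma}), a compact set $F\subset[0,1]$ carries a positive measure $\nu$ with $\nu(F)\ge c\Lambda_\gamma(F)$ and $\nu(I)\le|I|^\gamma$ for all intervals $I$. Its potential is bounded by a constant, so that
\[
\Lambda_s(F)\le\Lambda_\gamma(F)\lesssim\ca(F),\qquad\gamma\le s\le1 .
\]
Hence, for a suitable $\eta$, \eqref{por} implies $\Lambda_s(E\cap J)\le\frac12|J|^s$ for all these $s$. If $\wK$ is $\alpha$-porous and $N$ corresponds to this $\eta$, then
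\[
\Lambda_s(\wK\cap I)\le\vartheta|I|^s\quad(|I|\le1),\qquad\text{where }\vartheta=\big(N-\tfrac12\big)N^{-s}.
\]
Choose $s\in[\gamma,1)$ with $\vartheta<1$, and let $F$ be the part of $\wK$ in a closed interval of length $1$. Summing over coverings of $F$ we get $\Lambda_s(F)\le\vartheta\Lambda_s(F)$. So $\Lambda_s(F)=0$, and $\dim K\le s$.

For (iii), let $\Gamma_s\subset[0,1]$ be the symmetric Cantor set of constant ratio and dimension $s\in(0,1)$. It is porous, and $\ca(\Gamma_s)>0$ if and only if $\alpha<s$ (see \cite{Ma}). If $\beta=0$, the image of $\Gamma_d$ on $\T$ will do.

If $\beta>0$, cut $I_k=[2^{-k},2^{1-k}]$ into $k$ equal intervals for each $k\ge1$. In each of them place the image of $\Gamma_\beta$ under the increasing affine map from $[0,1]$ onto that interval. Let $F$ be the union of all these copies and $\{0\}$, and let $K$ be the image on $\T$ of $F\cup(\Gamma_d-2)$. Then $\dim K=d$. If $\alpha\ge\beta$, $F$ has capacity zero and $\wK$ is $\alpha$-porous. If $\alpha<\beta$, Lemma~\ref{hom} shows that $\ca(F\cap I_k)/\ca(I_k)\to1$, so condition (iv) of Theorem~\ref{main} fails.
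\end{proof}

\begin{remark}
An $\alpha$-porous set need not be the union of a porous set and a set of capacity zero. Let $\alpha<d<1$, and let $E$ be the union of $\{0\}$ and the sets $A_k=\frac1k+8^{-k}\Gamma_d$, $k\ge2$. This set is not porous, and each of its nonempty relatively open subsets has positive capacity.

If an interval $I$ meets at most one $A_k$, the porosity of $\Gamma_d$ gives \eqref{por}. If it meets more than one, then all those that it meets have $k\ge c|I|^{-1/2}$. In that case $\ca(E\cap I)=o(|I|^\alpha)$ as $|I|\to0$, by subadditivity. Thus $E$ is $\alpha$-porous.
\end{remark}

\section{One-sided energy on the real line}\label{line}

In this section we prove Theorem~\ref{key}. We write $z=x+iy$, and double integrals with respect to $dx\,dy$ are taken over the upper half-plane. Let $P_y(x)=y/(\pi|z|^2)$ be the Poisson kernel. We fix a compact set $E\subset\R$ of positive capacity, with capacitary measure $\sigma$, and define
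\[
V(z)=\int P_y(x-t)\,d\sigma(t),\qquad W(z)=1-\int\frac{d\sigma(t)}{|z-t|^\alpha},\qquad\kappa(z)=\frac{y^{1-\alpha}V(z)}{W(z)} .
\]
By Theorem~\ref{A}, $W\ge0$ on $\R$ and $W=0$ $\sigma$-a.e. Moreover, $W(x+iy)$ decreases strictly to $W(x)$ as $y\downarrow0$. So $V$, $W$ and $\kappa$ are smooth and positive for $y>0$.

The Poisson integral of a measure $\lambda=\varphi\sigma$, with $\varphi$ bounded, is $U=F_++F_-$, where
\[
F_+(z)=\frac1{2\pi}\int_0^\infty\wh\lambda(\xi)e^{iz\xi}\,d\xi,\qquad F_-(z)=\frac1{2\pi}\int_{-\infty}^0\wh\lambda(\xi)e^{i\overline z\xi}\,d\xi .
\]
The function $F_+$ is analytic. With $\overline\partial=\frac12(\partial_x+i\partial_y)$, Plancherel's theorem gives
\begin{equation}\label{pl}
\begin{gathered}
\iint|F_\pm|^2\,\frac{dx\,dy}{y^\alpha}\asymp\E_\pm(\lambda),\qquad\iint|U|^2\,\frac{dx\,dy}{y^\alpha}\asymp\E(\lambda),\\
\iint|\overline\partial U|^2y^{2-\alpha}\,dx\,dy\asymp\E_-(\lambda).
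\end{gathered}
\end{equation}
These quantities are finite, since $|U|\le\|\varphi\|_\infty V$.

Theorem~\ref{key} will follow from two estimates which go in opposite directions. The first says that a measure with small $\E_-$ has little energy in the region where $\kappa$ is small. It requires no porosity.

\begin{proposition}\label{thin}
There are $\varepsilon\in(0,1)$ and $C$, depending only on $\alpha$, such that for all $\lambda$ as above and all $\delta>0$,
\[
\iint\frac{|U|^2}{(\kappa+\delta)^{1+\varepsilon}}\,\frac{dx\,dy}{y^\alpha}\le C\Big(\E(\lambda)+\frac{\E_-(\lambda)}{\delta^{1+\varepsilon}}+\frac{|\wh\lambda(0)|^2}{\delta^{\varepsilon}\,\ca(E)}\Big).
\]
\end{proposition}

The second says that this region controls the norm of an analytic function. It is an inequality of the type introduced by Luecking \cite{Lu} for Bergman spaces, and the power of $\delta$ in it is essential for us.

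\begin{proposition}\label{dom}
Suppose that $E$ is $\alpha$-porous. There is a constant $C=C(E,\alpha)$ such that
\[
\iint|F|^2\,\frac{dx\,dy}{y^\alpha}\le C\delta^\varepsilon\iint\frac{|F|^2}{(\kappa+\delta)^{1+\varepsilon}}\,\frac{dx\,dy}{y^\alpha}
\]
whenever $0<\varepsilon<1$, $0<\delta\le\frac12$, and $F$ is analytic for $y>0$ and bounded in each half-plane $y\ge y_1>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{key}]
Take $\varepsilon$ from Proposition~\ref{thin} and apply Proposition~\ref{dom} to $F_+=U-F_-$. By \eqref{pl} and Proposition~\ref{thin},
\[
\E_+(\lambda)\le C\big(\delta^\varepsilon\E(\lambda)+\delta^{-1}\E_-(\lambda)+|\wh\lambda(0)|^2\big),
\]
where $C$ depends only on $E$ and $\alpha$. As $\E(\lambda)<\infty$, it suffices to choose $\delta$ with $C\delta^\varepsilon\le\frac12$.
\end{proof}

Both propositions rest on the following properties of $W$.

\begin{lemma}\label{W}
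The following hold for $y>0$, with constants depending only on $\alpha$.
\begin{itemize}
\item[(i)] If $y\le r$ and $|x-x'|\le r$, then
\[
\tfrac19W(x+iy)\le W(x'+ir)\le9\,(r/y)^{1-\alpha}W(x+iy).
\]
\item[(ii)] $\int_{|x-t|\le y}|x-t|^{-\alpha}\,d\sigma(t)\lesssim W(z)$, and $\sigma([x-r,x+r])\lesssim r\,y^{\alpha-1}W(z)$ for $r\ge y$.
\item[(iii)] $\kappa\lesssim1$ and $y|\nabla W|\lesssim\kappa^\alpha W$.
\item[(iv)] $0\le yW_y\lesssim\kappa W$ and $y\Delta W=-\alpha W_y$.
\item[(v)] $\int_\R V(x+iy)W(x+iy)\,dx\to0$ as $y\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $c$ so that $Q(z,s)=c\,y^{1-\alpha}|z-s|^{\alpha-2}$ has integral $1$ with respect to $s\in\R$. This is the kernel of the extension studied in \cite{CS}. The substitution $s=1/v$ gives
\[
\int Q(z,s)|s|^{-\alpha}\,ds=c\,y^{1-\alpha}|z|^{\alpha-2}\int\Big|v-\frac1z\Big|^{\alpha-2}dv=|z|^{-\alpha}.
\]
By translation and Fubini's theorem, $W(z)=\int Q(z,s)W(s)\,ds$. Under the assumptions of (i) we have $|z-s|\le3|x'+ir-s|$. Since $W\ge0$ on $\R$, this proves the second inequality. The case $y=r$ of that inequality and the monotonicity of $W$ give the first one.

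(ii) If $|x-t|\le y$ then $|z-t|^2\ge2|x-t|^2$. Hence
\[
W(z)\ge W(z)-W(x)\ge(1-2^{-\alpha/2})\int_{|x-t|\le y}\frac{d\sigma(t)}{|x-t|^\alpha}.
\]
In particular $\sigma([x-r,x+r])\lesssim r^\alpha W(x+ir)$, and we apply (i).

(iii) Let $m_j=\sigma([x-2^jy,x+2^jy])$, $j\ge0$. The definition of $V$ gives $m_j\lesssim4^jyV(z)$. Together with (ii), this shows that
\[
m_j\lesssim y^\alpha W(z)\min(2^j,4^j\kappa(z)).
\]
Splitting the integrals dyadically, we obtain $V\lesssim y^{-1}\sum_j4^{-j}m_j\lesssim y^{\alpha-1}W$ and
\[
y|\nabla W|\le y\int\frac{d\sigma(t)}{|z-t|^{1+\alpha}}\lesssim W\sum_{j\ge0}2^{-j(1+\alpha)}\min(2^j,4^j\kappa)\lesssim\kappa^\alpha W .
\]

(iv) Put $B=\int|z-t|^{-2-\alpha}\,d\sigma(t)$. Then $W_y=\alpha yB$ and $\Delta W=-\alpha^2B$, while $yB\le\pi y^{-\alpha}V$.

(v) Using (i) twice, with $r=y+|x-t|$, we get
\[
W(x+iy)\le81\big(1+|x-t|/y\big)^{1-\alpha}W(t+iy).
\]
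Multiply by $P_y(x-t)$ and integrate with respect to $dx\,d\sigma(t)$. It follows that
\[
\int VW\,dx\lesssim\int W(t+iy)\,d\sigma(t),
\]
and the right hand side tends to $\int W\,d\sigma=0$.
\end{proof}

The next proof combines the classical device of dividing by a positive harmonic function with Green's formula.

\begin{proof}[Proof of Proposition~\ref{thin}]
Consider the vector fields
\[
a=\frac{y\nabla V}V,\qquad b=\frac{y\nabla W}W,\qquad k=\frac{y\nabla\kappa}\kappa=(1-\alpha)e_2+a-b,
\]
where $e_2=(0,1)$. Since $y|\nabla P_y(x)|=P_y(x)$, we have $|a|\le1$. By Lemma~\ref{W}, $|b|\lesssim\kappa^\alpha$, $|k|\lesssim1$, and the second component of $b$ satisfies $0\le b_2\lesssim\kappa$.

Set $q=U/V$ and $G=V|q|^2=|U|^2/V$. As $U$ and $V$ are harmonic, $V\Delta q+2\nabla V\cdot\nabla q=0$. Consequently
\[
\Delta G=2V|\nabla q|^2\ge4V|\overline\partial q|^2 .
\]
From $q\,\overline\partial V=\overline\partial U-V\overline\partial q$ and $4|\overline\partial V|^2=|\nabla V|^2$ we then deduce that
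\begin{equation}\label{G}
\frac{G|a|^2}{y^2}=\frac{|q|^2|\nabla V|^2}V\le2\Delta G+\frac{8|\overline\partial U|^2}V .
\end{equation}

For $0<\varepsilon<1$, to be chosen below, define
\[
\Psi=\frac{yW}{(\kappa+\delta)^\varepsilon},\qquad h=\log(\kappa+\delta),\qquad\theta=\frac\kappa{\kappa+\delta}\in(0,1).
\]
Lemma~\ref{W}(iv) gives $\Delta(yW)=(2-\alpha)W_y$ and
\[
y^2\Delta\log\kappa=-(1-\alpha)-|a|^2+\alpha b_2+|b|^2 .
\]
Now $h$ is a convex function of $\log\kappa$, with derivative $\theta$. Therefore
\[
y\nabla h=\theta k,\qquad y^2\Delta h\ge-\theta\,(1-\alpha+|a|^2).
\]
Differentiating $\Psi=yWe^{-\varepsilon h}$ we obtain
\begin{align*}
\frac{y^2\Delta\Psi}\Psi&=(2-\alpha)b_2-2\varepsilon\theta\,(e_2+b)\cdot k+\varepsilon^2\theta^2|k|^2-\varepsilon y^2\Delta h\\
&\le C\kappa+\varepsilon\theta\big[-(1-\alpha)+3|a|+C\kappa^\alpha+C_0\varepsilon\big],
\end{align*}
where $C$ and $C_0$ depend only on $\alpha$. By Young's inequality,
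\[
3|a|\le\frac{1-\alpha}4+\frac{9|a|^2}{1-\alpha},\qquad C\kappa^\alpha\le\frac{1-\alpha}4+C'\kappa .
\]
Fix $\varepsilon$ so that $C_0\varepsilon\le(1-\alpha)/4$ and $18\varepsilon\le1-\alpha$. With $c=\varepsilon(1-\alpha)/4$, we arrive at
\begin{equation}\label{Psi}
\frac{y^2\Delta\Psi}\Psi\le-c\,\theta+\tfrac12\theta|a|^2+C\kappa .
\end{equation}

We multiply \eqref{Psi} by $\Psi G/y^2$. Then we use \eqref{G}, the inequality $\theta\Delta G\le\Delta G$, and the identities
\[
\frac{\kappa\Psi G}{y^2}=\frac{|U|^2y^{-\alpha}}{(\kappa+\delta)^\varepsilon},\qquad\frac{\theta\Psi}V=\frac{y^{2-\alpha}}{(\kappa+\delta)^{1+\varepsilon}} .
\]
Writing $\Phi=\Psi\nabla G-G\nabla\Psi$, we find that
\[
\frac{c\,|U|^2y^{-\alpha}}{(\kappa+\delta)^{1+\varepsilon}}\le\frac{C|U|^2y^{-\alpha}}{(\kappa+\delta)^{\varepsilon}}+\frac{4y^{2-\alpha}|\overline\partial U|^2}{\delta^{1+\varepsilon}}+\operatorname{div}\Phi .
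\]
Since $Cs^{-\varepsilon}\le\frac c2s^{-1-\varepsilon}+C'$ for all $s>0$, this implies
\begin{equation}\label{point}
\frac c2\,\frac{|U|^2y^{-\alpha}}{(\kappa+\delta)^{1+\varepsilon}}\le C'|U|^2y^{-\alpha}+\frac{4y^{2-\alpha}|\overline\partial U|^2}{\delta^{1+\varepsilon}}+\operatorname{div}\Phi .
\end{equation}

Integrate \eqref{point} over $\{y>y_1,\ |z|<R\}$. To estimate the flux of $\Phi$, note that $y|\nabla\Psi|\lesssim\Psi\le\delta^{-\varepsilon}yW$, whence
\[
|\Phi|\lesssim\delta^{-\varepsilon}\,W\,\frac{|U|^2+y^2|\nabla U|^2}V .
\]
Both $|U|$ and $y|\nabla U|$ are at most $\|\varphi\|_\infty V$. By Lemma~\ref{W}(v), the flux through the segment $y=y_1$ tends to $0$ with $y_1$, uniformly in $R$.

On the arc $|z|=R$, for $t\in E$ and $R$ large, the function $P_y(x-t)-P_y(x)$ and $y$ times its gradient are $O(R^{-1})P_y(x)$. Therefore, on this arc,
\[
|U|+y|\nabla U|\le\big(2|\wh\lambda(0)|+O(R^{-1})\big)P_y(x),\qquad V=\big(\ca(E)+O(R^{-1})\big)P_y(x).
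\]
As $W\le1$ and $P_y(x)\le1/(\pi R)$, the flux through the arc is at most
\[
C\delta^{-\varepsilon}|\wh\lambda(0)|^2/\ca(E)+o(1)\qquad(R\to\infty).
\]
Letting $y_1\to0$ and $R\to\infty$, and using \eqref{pl}, we obtain the proposition.
\end{proof}

Porosity enters only through the next lemma. For a closed interval $I$ with centre $x_I$ we put $z_I=x_I+i|I|$.

\begin{lemma}\label{log}
If $E$ is $\alpha$-porous, there is a constant $C=C(E,\alpha)$ such that
\[
\frac1{|I|}\int_I\log^+\frac{W(z_I)}{W(x)}\,dx\le C\qquad\text{for every interval }I.
\]
\end{lemma}

\begin{proof}
We begin by finding $c_0\in(0,1)$ such that, for all $I$,
\begin{equation}\label{Ainf}
\big|\{x\in I:W(x)\ge c_0W(z_I)\}\big|\ge c_0|I| .
\end{equation}
Let $J$ be an interval of length $\ell$ which satisfies \eqref{por}, and set $p(x)=\int_J|x-t|^{-\alpha}\,d\sigma(t)$. By Lemma~\ref{W}(i) and (ii), $p\lesssim W(z_J)$ on $J$. The definition of capacity gives
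\[
\sigma(J)^2\le\ca(E\cap J)\int_Jp\,d\sigma\lesssim\eta\,\ell^\alpha W(z_J)\,\sigma(J),
\]
and so
\begin{equation}\label{p}
\int_Jp(x)\,dx\lesssim\ell^{1-\alpha}\sigma(J)\lesssim\eta\,\ell\,W(z_J).
\end{equation}

Let $x$ lie in the middle half of $J$, and let $r=\tau\ell$ with $0<\tau\le\frac14$. Using the second estimate in Lemma~\ref{W}(ii) at the point $x+ir$, we get
\[
W(x+ir)-W(x)\le p(x)+r^2\int_{|x-t|\ge\ell/4}\frac{d\sigma(t)}{|x-t|^{2+\alpha}}\le p(x)+C\tau^{1+\alpha}W(x+ir).
\]
Fix $\tau=\tau(\alpha)$ with $C\tau^{1+\alpha}\le\frac12$. By Lemma~\ref{W}(i),
\[
W(x)\ge\tfrac1{18}\tau^{1-\alpha}W(z_J)-p(x).
\]
If $\eta=\eta(\alpha)$ is small enough, \eqref{p} and Chebyshev's inequality show that $W(x)\ge\frac1{36}\tau^{1-\alpha}W(z_J)$ on a subset of $J$ of measure at least $\ell/4$.

Since $E$ is compact and $\alpha$-porous, every $I$ contains such a $J$ with $|J|=|I|/N$, for a fixed $N$. Moreover $W(z_I)\le9N^{1-\alpha}W(z_J)$. This proves \eqref{Ainf}.

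We now use a stopping time argument of John--Nirenberg type \cite{JN}. Select the maximal dyadic subintervals $J$ of $I$ for which $W(z_J)<\frac19c_0W(z_I)$, and put $c_1=c_0/162$. Lemma~\ref{W}(i) has three consequences.
\begin{itemize}
\item On a selected interval, $W(x)\le9W(z_J)<c_0W(z_I)$. By \eqref{Ainf}, the selected intervals have total length at most $(1-c_0)|I|$.
\item Comparison with the parent interval shows that $W(z_J)\ge c_1W(z_I)$ for each selected $J$.
\item If $x\in I$ lies in no selected interval, then $W(x+i2^{-j}|I|)\ge c_1W(z_I)$ for all $j\ge0$. Hence $W(x)\ge c_1W(z_I)$.
\end{itemize}
Repeating the selection inside each selected interval, we obtain by induction
\[
\big|\{x\in I:W(x)<c_1^nW(z_I)\}\big|\le(1-c_0)^n|I|,\qquad n\ge1,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dom}]
Put $s=\delta^{1/(1-\alpha)}\le\frac12$. Given $z_0=x_0+iy_0$ with $y_0>0$, let $y=sy_0$, and consider the probability measure $d\rho(x)=P_{y_0-y}(x_0-x)\,dx$. For $z=x+iy$ we have $y^{1-\alpha}=\delta y_0^{1-\alpha}$ and $W(z)\ge W(x)$. Therefore
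\begin{equation}\label{split}
\log\Big(1+\frac{\kappa(z)}\delta\Big)\le\log\Big(1+\frac{y_0^{1-\alpha}V(z)}{W(z_0)}\Big)+\log^+\frac{W(z_0)}{W(x)} .
\end{equation}

Since $\int V(x+iy)\,d\rho(x)=V(z_0)$, Jensen's inequality shows that the $\rho$-integral of the first term on the right is at most $\log(1+\kappa(z_0))\le C$.

For the second term, let $I_j$ be the interval with centre $x_0$ and length $2^jy_0$. The density of $\rho$ is at most $C\sum_{j\ge0}2^{-j}|I_j|^{-1}\mathbf 1_{I_j}$, and $W(z_0)\le W(z_{I_j})$. So Lemma~\ref{log} bounds the $\rho$-integral of this term as well.

Thus the left hand side of \eqref{split} has $\rho$-integral at most $C(E,\alpha)$. The subharmonicity of $\log|F|$ and another application of Jensen's inequality now give
\[
|F(z_0)|^2\le\exp\int\log|F(x+iy)|^2\,d\rho(x)\le C\int\frac{|F(x+iy)|^2}{(1+\kappa(x+iy)/\delta)^{1+\varepsilon}}\,d\rho(x).
\]
Finally, we integrate with respect to $y_0^{-\alpha}\,dx_0\,dy_0$. The integration in $x_0$ removes the Poisson kernel, and $y_0^{-\alpha}\,dy_0=\delta^{-1}y^{-\alpha}\,dy$. We conclude that
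\[
\iint|F|^2\,\frac{dx\,dy}{y^\alpha}\le\frac C\delta\iint\frac{|F|^2}{(1+\kappa/\delta)^{1+\varepsilon}}\,\frac{dx\,dy}{y^\alpha},
\]
which is the required inequality.
\end{proof}

\end{document}
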